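\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\newcommand{\T}{{\mathcal T}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathtt K}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ep}{\epsilon}
\newcommand{\tZ}{{\widetilde Z}}
\newcommand{\tY}{{\widetilde Y}}
\newcommand{\Teich}{Teichm\"uller }

\begin{document}

\title{The Optimal Fellow Traveling Constant for Grafting Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Dumas and Rafi proved that the grafting ray and the Teichm\"uller
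ray leaving an $\epsilon$--thick hyperbolic surface in the same direction
remain a bounded distance apart. We show that for closed surfaces of genus
$g$ the best possible bound is
$\frac{3\pi^2}{4}(g-1)^2/\epsilon+O(g^2+\log(1/\epsilon))$, where the
implied constant is universal. We also find its order of magnitude when
there are punctures.

These results follow from a formula for each individual surface. Up to an
error of the same size, the largest distance between the two rays is half
the logarithm of the reciprocal of the smallest flat systole of a unit area
quadratic differential on the surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, where
$3g-3+n\geq1$. A point $X$ of \Teich space $\T(S)$ and a compactly
supported measured lamination $\lambda$ determine two rays. One is the
grafting ray $\gr(s\lambda,X)$, obtained by inserting Euclidean strips
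along $\lambda$ (see \cite{KT}, \cite{McM}). To describe the other, let
$q_\lambda$ be the integrable holomorphic quadratic differential on $X$
whose vertical measured foliation is equivalent to $\lambda$ \cite{HM}. In
a natural coordinate $x+iy$ for $q_\lambda$ the transverse measure is
$|dx|$, and the \Teich ray $\G(t,\lambda,X)$ is the conformal class of
$e^{4t}dx^2+dy^2$. Define
$$
\K(X)=\sup\Big\{d_\T\big(\gr(e^{2t}\lambda,X),\G(t,\lambda,X)\big)
 \;:\; t\geq0,\ \ell_X(\lambda)=1\Big\},
$$
where $d_\T$ is \Teich distance and $\ell_X$ is hyperbolic length. Call $X$
\emph{$\ep$--thick} if it has no closed geodesic shorter than $2\ep$. For a
closed surface this says that the injectivity radius is at least $\ep$. Let
$\K(S,\ep)$ be the supremum of $\K(X)$ over all $\ep$--thick $X$.

The main theorem of Choi, Dumas and Rafi \cite{CDR} is that $\K(S,\ep)$ is
finite. Their proof uses compactness and gives no estimate, while their
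example in genus two shows growth at least like $\frac12\log(1/\ep)$. In
this paper we find the true size of the constant. Throughout,
$0<\ep\leq1/2$ and
$$
N=|\chi(S)|,\qquad E=N^2+\log(1/\ep).
$$
The constants $C,c>0$ and those implied by $O(\cdot)$ are universal. In
particular they do not depend on $S$.

\begin{introthm}\label{thm:Main}
If $S$ is closed, then
$$
\K(S,\ep)=\frac{3\pi^2}{4}\,\frac{(g-1)^2}{\ep}
 +O\Big(g^2+\log\frac1\ep\Big).
$$
For every $S$ with $3g-3+n\geq2$ we have
$$
c\,\frac{N^2}{\ep}-CE\;\leq\;\K(S,\ep)\;\leq\;
\frac{\pi^2}{4}\,\frac{N^2}{\ep}+CE .
$$
\end{introthm}

The relative error in the first formula tends to zero with $\ep$, uniformly
in the genus. When there are punctures the theorem gives the order of
magnitude $N^2/\ep$ for small $\ep$, but we do not determine the leading
coefficient.

The two rays separate because $q_\lambda$ can be very small on part of $X$.
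To make this precise, let $\sys(q)$ be the infimum of the $q$--lengths of
loops homotopic to simple closed geodesics of $X$. Write
$\|q\|=\int_X|q|$, and let
$$
\fs(X)=\inf\{\sys(q):\|q\|=1\}.
$$

\begin{introthm}\label{thm:Formula}
For every $\ep$--thick $X\in\T(S)$ we have
$$
\K(X)=\frac12\log\frac1{\fs(X)}+O(E).
$$
More precisely, if $\ell_X(\lambda)=1$ then for all $t\geq0$
$$
d_\T\big(\gr(e^{2t}\lambda,X),\G(t,\lambda,X)\big)\leq
\frac12\log\frac{\|q_\lambda\|^{1/2}}{\sys(q_\lambda)}+CE,
$$
and there is a weighted multicurve $\lambda$ of unit length for which this
distance is at least $\frac12\log(1/\fs(X))-CE$ for all large $t$.
\end{introthm}

Theorem~\ref{thm:Main} is thereby reduced to an extremal problem for
quadratic differentials:

\begin{introthm}\label{thm:Systole}
The supremum of $\log(1/\fs(X))$ over $\ep$--thick $X\in\T(S)$ equals
$$
\frac{3\pi^2}{2}\,\frac{(g-1)^2}{\ep}+O(E)
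$$
if $S$ is closed. For every $S$ with $3g-3+n\geq2$ it lies between
$cN^2/\ep-CE$ and $\pi^2N^2/(2\ep)+CE$.
\end{introthm}

The condition $3g-3+n\geq2$ is necessary. When $3g-3+n=1$ there is only one
unit area flat metric, so it realizes the extremal length of every simple
closed curve. Then $\fs(X)^2\geq2\ep/\pi$, and Theorem~\ref{thm:Formula}
gives $\K(S,\ep)=O(\log(1/\ep))$.

The proof is organized as follows. In \S\ref{sec:Size} we attach to $q$ a
function $M$ that measures its local size relative to the hyperbolic
metric. The ratio $D(q)=\max M/\min M$ can be exponentially large in
$1/\ep$. Nevertheless, we show in \S\ref{sec:Rectangles} that the vertical
leaves of $q$ are hyperbolic quasi-geodesics with constants polynomial in
$1/\ep$. In \S\ref{sec:Map} we project each leaf to the corresponding leaf
of the grafted surface and use this map to compare extremal lengths. The
comparison loses only the first power of $D(q)$, which is what makes the
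leading term exact.

In \S\ref{sec:Level} we bound $D(q)$ by an isoperimetric argument. In
\S\ref{sec:Vertical} we perturb $q$ to create a narrow vertical cylinder,
and deduce that the loss of $D(q)$ is unavoidable. These results are
assembled in \S\ref{sec:Conclusion} and extended to punctured surfaces in
\S\ref{sec:Punctures}. The extremal surfaces are constructed in
\S\ref{sec:Example}. We use neither the Lipschitz property of grafting
\cite{CDR} nor Rafi's fellow traveling theorem \cite{Raf2}, so the argument
also gives a new proof that $\K(S,\ep)$ is finite.

\subsection*{Related results and references}
D\'{\i}az and Kim \cite{DK} showed that the two rays stay a bounded distance
apart when $\lambda$ is a multicurve, with a bound depending on $\lambda$.
Our Lemma~\ref{lem:Moduli} compares long cylinders in the same spirit.
Gupta \cite{Gup1}, \cite{Gup2} proved that each grafting ray of a closed
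surface is asymptotic to a \Teich ray with a suitably chosen base point.
Saleel \cite{Sal} extended this to maximal uniquely ergodic laminations on
punctured surfaces, and Baba \cite[\S4]{Bab} obtained a uniform version
along certain sequences of base points. These theorems concern large times
and do not estimate $\K(S,\ep)$. Here, as in the main theorem of
\cite{CDR}, both rays start at $X$.

The recent preprint \cite{Flat} studies the least length of a given curve
among unit area differentials on $X$. It shows that this length can be
exponentially small in $1/\ep$, and gives a lower bound of the same type
with constants depending on the genus. The contribution of
Theorem~\ref{thm:Systole} is the sharp exponent.

Several of our tools are borrowed. Matching the grafted strips with flat
ones is the basic idea of \cite{CDR}. The function $M$ is a pointwise
version of the size of a thick piece in \cite{Raf1}. The closed
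transversals of \S\ref{sec:Rectangles} come from transverse recurrence for
train tracks \cite{PH}, and transferring a metric by averaging over balls
is familiar from the theory of rough isometries \cite{Kan}. The level set
method of \S\ref{sec:Level} is that of Talenti \cite{Tal}. Isoperimetric
regions on hyperbolic surfaces were classified by Adams and Morgan
\cite{AM}; we prove the inequality we need directly.

We take from \cite{Bus} the collar lemma and Bers' bound, and from
\cite{Str} the basic theory of Jenkins--Strebel differentials. We also use
the density of weighted multicurves, the continuity of $\gr(\lambda,X)$ and
$q_\lambda$ in $\lambda$, and Kerckhoff's formula \cite{Ker}
\begin{equation}\label{eq:Kerckhoff}
d_\T(Y,G)=\frac12\log\sup_\beta\frac{\Ext_Y(\beta)}{\Ext_G(\beta)},
\end{equation}
where $\beta$ ranges over essential non-peripheral simple closed curves.

\section{The size of a quadratic differential}\label{sec:Size}

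So as to cover punctures later, we allow variable curvature in
\S\S\ref{sec:Size}--\ref{sec:Map}. Let $Z$ be a closed Riemann surface with
a smooth conformal metric $\rho$ whose curvature $K$ lies in $[-a,-1/a]$
and whose injectivity radius is at least $\ep$. Only $a=1$ and one other
universal value of $a$ will occur, so we let constants depend on $a$. In
these sections $N=|\chi(Z)|$. Put $\Lambda=e^N/\ep$ and write
$$
A\prec B\qquad\text{if}\qquad A\leq\Lambda^CB.
$$
Thus a factor hidden in $\prec$ has logarithm $O(E)$. The area of $Z$ is at
most $CN$ and its diameter is $\prec1$. Distances $d$ and balls in $Z$ and
in its universal cover $\tZ$ refer to $\rho$.

Let $q\neq0$ be a holomorphic quadratic differential on $Z$ and set
$$
v=\log\big(|q|^{1/2}/\rho\big).
$$
Then $\Delta v=K$ away from the zeros of $q$, and $v=-\infty$ at the zeros.
For a regular value $\tau$, Green's formula gives
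\begin{equation}\label{eq:Flux}
\int_{\{v=\tau\}}|\nabla v|=\int_{\{v>\tau\}}|K|\leq2\pi N.
\end{equation}
By the co-area formula, for all $\tau$ and all $L>0$,
\begin{equation}\label{eq:Energy}
\int_{\{\tau-L<v<\tau\}}|\nabla v|^2\leq2\pi NL.
\end{equation}
Let $r(p)=\min\{1,\inj(p)\}/100$, a $\frac1{100}$--Lipschitz function.
Define
$$
M(p)=\max\{e^{v(z)}:d(p,z)\leq r(p)\},\qquad D(q)=\frac{\max M}{\min M}.
$$
The function $M$ is continuous and positive. The number $D(q)$ is
continuous in $q$ and unchanged by scaling $q$.

\begin{lemma}\label{lem:Local}
Let $p\in\tZ$ and $r=r(p)$.
\begin{enumerate}
\item If $d(p,p')\leq10r$, then $e^{-CN}\leq M(p')/M(p)\leq e^{CN}$.
\item Every path from $p$ to $\partial B(p,3r)$ has $q$--length
$\succ M(p)$.
\item $(\max M)^2\prec\|q\|\prec(\max M)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in B(p,20r)$ with $q(z)\neq0$. The ball $B(z,40r)$ embeds in $Z$,
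and the circles of radius $t<40r$ about $z$ have length at most $Cr$. The
function $v+a\,d(z,\cdot)^2$ is subharmonic on this ball, so each of these
circles has a point where $v\geq v(z)-a$.

Call $t$ \emph{bad} if the circle also has a point where $v<v(z)-a-L$. On a
bad circle, Cauchy--Schwarz shows that the integral of $|\nabla v|^2$ over
the part where $v(z)-a-L<v<v(z)-a$ is at least $L^2/(Cr)$. By
\eqref{eq:Energy}, the bad radii have measure at most $CrN/L$. Take $L$ to
be a large multiple of $N$. Then, apart from a set of radii of measure at
most $r/2$, we have
\begin{equation}\label{eq:Good}
v\geq v(z)-CN\quad\text{on the whole circle of radius $t$ about $z$.}
\end{equation}

Suppose $d(p,p')\leq15r$ and let $z$ realize $M(p')$. The circles with
$d(z,p)<t<d(z,p)+r$ meet $B(p,r)$, and one of them satisfies
\eqref{eq:Good}. Hence $M(p')\leq e^{CN}M(p)$. If $d(p,p')\leq10r$ then
$d(p,p')\leq15r(p')$, so the roles can be exchanged. This proves (1).

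Now let $z$ realize $M(p)$. A path as in (2) crosses all the circles with
$r<t<2r$, so a part of it of $\rho$--length at least $r/2$ lies on circles
satisfying \eqref{eq:Good}. This proves (2). These circles fill an area of
at least $r^2$, which gives the first inequality of (3). The second follows
from $e^v\leq M$.
\end{proof}

Consider the rescaled metric
$$
\sigma=|q|^{1/2}/M\leq\rho .
$$
By parts (1) and (2) there is a number $\delta\leq\ep/100$ with
$\delta\succ1$ such that
\begin{equation}\label{eq:Delta}
\text{a path from $p$ of $\sigma$--length at most $3\delta$ stays in
$B(p,3r(p))$.}
\end{equation}
Consequently essential loops in $Z$ have $\sigma$--length at least
$\delta$, and a path of $\sigma$--length $L$ in $\tZ$ has endpoints at
distance $\prec1+L$.

\section{Rectangle decomposition}\label{sec:Rectangles}

The goal of this section is to control the vertical leaves of $q$ by
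constants that do not involve $D(q)$.

\begin{lemma}\label{lem:Rectangles}
The surface $Z$ can be cut into $\prec1$ Euclidean rectangles for $q$, with
horizontal and vertical sides and with zeros only at corners. Each vertical
segment in a rectangle has $\sigma$--length at most $\delta$, and each
lifted rectangle lies in a ball of the form $B(p,3r(p))$.
\end{lemma}

\begin{proof}
Let $Q=e^{CN}$ be the constant in Lemma~\ref{lem:Local}(1). Choose a
$\delta/(10Q^2)$--dense set $V\subset Z$ of $\prec1$ points that contains
the zeros of $q$. From each point of $V$, in each horizontal direction,
draw a segment of $\sigma$--length $\delta$, stopping early if it reaches a
zero. We call these segments \emph{bars}. There are $\prec1$ of them.

We claim that every vertical segment of $\sigma$--length $\delta$ meets a
bar. Let $p$ be its $\sigma$--midpoint and let $z\in V$ be nearest to $p$
in the $q$--metric. Their $q$--distance $d_0$ is at most
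$M(p)\delta/(10Q)$. There is an immersed open Euclidean disk of radius
$d_0$ about $p$ that misses $V$ and has $z$ on its boundary. Within this
disk, travel vertically from $p$ to the height of $z$, and then
horizontally to $z$. This path has $q$--length at most $2d_0$. As long as
it remains in $B(p,3r(p))$, its $\sigma$--length is at most
$2d_0Q/M(p)\leq\delta/5$. By \eqref{eq:Delta} it never leaves that ball. So
its vertical leg lies in the given segment and its horizontal leg lies in a
bar, which proves the claim.

From each endpoint of each bar, in each vertical direction, draw a segment
up to its first meeting with a bar. These $\prec1$ segments divide the two
sides of the bars into $\prec1$ intervals. On each interval the first
return map of the vertical flow to the bars is continuous, so the interval
sweeps out a rectangle. By the claim, the rectangles cover $Z$ and their
vertical segments have $\sigma$--length at most $\delta$. A horizontal side
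lies in a single bar, so the last assertion follows from \eqref{eq:Delta}.
\end{proof}

\begin{proposition}\label{prop:Leaves}
If $I\subset\tZ$ is a vertical arc without zeros, with endpoints $p$ and
$p'$, then its $\sigma$--length is $\prec1+d(p,p')$.
\end{proposition}

\begin{proof}
Form a directed graph whose vertices are the rectangles, each taken with
one of its two horizontal directions. Each vertex thus has an entry side
and an exit side, both vertical. Include an edge for every maximal
nondegenerate segment along which an exit side is glued to an entry side,
and weight it by the $q$--length of that segment. At each vertex, the
incoming and the outgoing weights both add up to the height of the
rectangle. Therefore every vertex lies on a directed cycle with no repeated
vertex.

Choose one such cycle through each rectangle, and realize it as a closed
curve by joining the midpoints of consecutive gluing segments by straight
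lines. We obtain $\prec1$ closed curves that avoid the zeros and are
transverse to the vertical foliation. Each crosses any rectangle at most
twice. Let $\mathcal C$ be the set of their bi-infinite lifts to $\tZ$. A
transverse arc minimizes transverse measure in its homotopy class relative
to its endpoints \cite[Expos\'e 5]{FLP}. Hence each member of $\mathcal C$
is a properly embedded line that meets any leaf at most once.

A ball of radius $\ep/2$ in $\tZ$ meets at most one lift of a given
rectangle, because $6r(z)+\ep<2\inj(z)$ for all $z$. It therefore meets
$\prec1$ members of $\mathcal C$. So the $\rho$--geodesic $[p,p']$ meets
$\prec1+d(p,p')$ members.

After a small horizontal translation we may assume that $I$ avoids the
vertical sides of the rectangles. Each time $I$ runs through a rectangle
from one horizontal side to the other, it crosses a member of $\mathcal C$.
That member meets $I$ only once, so it separates $p$ from $p'$ and meets
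$[p,p']$. Different passages give different members. Thus $I$ consists of
$\prec1+d(p,p')$ full passages and at most two partial ones, each of
$\sigma$--length at most $\delta$.
\end{proof}

The quantitative Morse lemma \cite[Thm.~1.1]{GS} says that an
$(L,L')$--quasi-geodesic in a $\delta_0$--hyperbolic space is within
Hausdorff distance $92L^2(L'+\delta_0)$ of a geodesic with the same
endpoints. By Proposition~\ref{prop:Leaves} and \eqref{eq:Delta}, a
nonsingular leaf parameterized by $\sigma$--length is such a
quasi-geodesic, with $L,L'\prec1$. Applying the lemma to longer and longer
arcs gives:

\begin{corollary}\label{cor:Morse}
Every point on a lift of a nonsingular closed vertical leaf is at distance
$\prec1$ from the $\rho$--geodesic with the same endpoints at infinity.
\end{corollary}

\section{Construction of a map to the grafted surface}\label{sec:Map}

Let $\lambda=\sum w_i\alpha_i$ be a weighted geodesic multicurve on $Z$
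with $1\leq\ell_\rho(\lambda)\leq10$, and assume that $K=-1$ near its
support. The differential $q=q_\lambda$ decomposes $Z$ into cylinders of
closed vertical leaves. The $i$-th has core homotopic to $\alpha_i$ and
transverse coordinate $x\in[0,w_i]$.

\begin{lemma}\label{lem:Normal}
We have $1\prec\max M\prec1$ and $\|q\|\prec1$.
\end{lemma}

\begin{proof}
Closed leaves minimize $q$--length in their homotopy classes, so
$\|q\|\leq\ell_\rho(\lambda)\max M$. With Lemma~\ref{lem:Local}(3) this
gives both upper bounds. On the other hand, a leaf in the $i$-th cylinder
has $\rho$--length at least that of $\alpha_i$. Hence
$$
1\leq\int_Ze^{-v}\,dx\,dy=\int_Ze^v\rho^2\leq CN\max M.\qedhere
$$
\end{proof}

Fix $s=e^{2t}\geq1$. Let $G$ be the Riemann surface defined by
$s^2dx^2+dy^2$, and give it the conformal metric
$$
\sigma_s=(s^2dx^2+dy^2)^{1/2}/M\geq\sigma .
$$

\subsection{The grafted surface}
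Let $Y$ be obtained from $(Z,\rho)$ by inserting the flat cylinder
$\alpha_i\times[0,sw_i]$ along each $\alpha_i$. Distances and areas in $Y$
refer to the resulting nonpositively curved metric. The collapsing map
$\kappa\colon Y\to Z$ is a $1$--Lipschitz homotopy equivalence, so $Y$ has
injectivity radius at least $\ep$. We will need Fiala's area bound
\cite{Fia}:
\begin{equation}\label{eq:Area}
\area B_Y(u,R)\leq\pi(N+1)R^2\qquad(u\in Y,\ R>0).
\end{equation}
To recall the proof, write a smooth nonpositively curved metric in polar
coordinates as $d\varrho^2+J^2d\theta^2$. Let $m(\theta)$ be the integral
of $|K|J$ along a ray up to the cut locus. The Jacobi equation gives
$J\leq\varrho(1+m(\theta))$ there, and $\int m\,d\theta=2\pi N$. This
proves \eqref{eq:Area} for smooth metrics. The metric of $Y$ is a uniform
limit of these, as one sees by smoothing the convex warping function along
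each boundary circle of the cylinders.

Let $T$ be the tree dual to the lift of $\lambda$. It has an edge of length
$w_i$ for each lift of $\alpha_i$. There are equivariant maps
$h\colon\tZ\to T$ and $h_Y\colon\tY\to T$. The first collapses the vertical
leaves of $q$. The second sends the complementary regions of the grafted
strips to vertices, and projects each strip to its edge, dividing widths by
$s$. For $u,u'\in\tY$ we have
\begin{equation}\label{eq:Distance}
d_Y(u,u')\leq d(\kappa u,\kappa u')+s\,d_T(h_Yu,h_Yu').
\end{equation}
Indeed, follow the geodesic from $\kappa u$ to $\kappa u'$, and cross each
strip that intervenes perpendicularly.

\subsection{Projecting the leaves}
The lifted cylinders of $q$ are strips that cover $\tZ$. If $p$ lies in the
strip corresponding to a lift $\widetilde\alpha$ of $\alpha_i$, set
$$
\Phi(p)=\big(\text{the point of $\widetilde\alpha$ nearest to $p$},\
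s\,x(p)\big)\in\widetilde\alpha\times[0,sw_i]\subset\tY .
$$
The intervals are oriented so that $h_Y\circ\Phi=h$. Points on the boundary
of several strips are assigned to one of them in an equivariant Borel
manner. The map $\Phi$ is equivariant, though not continuous, and we also
write $\Phi$ for the induced map $G\to Y$. By Corollary~\ref{cor:Morse},
\begin{equation}\label{eq:Close}
d(p,\kappa\Phi(p))\prec1\qquad\text{for all }p\in\tZ.
\end{equation}

\begin{lemma}\label{lem:Map}
There is a number $R\prec1$, independent of $s$, with the following
properties.
\begin{enumerate}
\item If $p,p'\in\tZ$ are joined by a path of $\sigma_s$--length at most
$2$, then $d_Y(\Phi p,\Phi p')\leq R$.
\item For each $u\in Y$, the set $\Phi^{-1}B_Y(u,R+1)\subset G$ has
$\sigma_s$--area $\prec D(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The path in (1) has $\sigma$--length at most $2$, so $d(p,p')\prec1$. Also
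$s\,d_T(hp,hp')\leq s\int|dx|\leq2\max M\prec1$. Now (1) follows from
\eqref{eq:Distance} and \eqref{eq:Close}.

For (2), let $l$ be the closed leaf with coordinate $x$ in the $i$-th
cylinder. It is mapped into the circle $l'=\alpha_i\times\{sx\}$. Cut $l'$
into arcs with lengths between $\ep$ and $2\ep$. By \eqref{eq:Close}, the
preimage of a lifted arc in the corresponding lift of $l$ has diameter
$\prec1$. By Proposition~\ref{prop:Leaves} it has $\sigma$--length
$\prec1$. An arc that meets $B=B_Y(u,R+1)$ lies in $B'=B_Y(u,R+2)$, so
$$
\int_{l\cap\Phi^{-1}B}\frac{dy}{M}\prec\operatorname{length}(l'\cap B').
$$
Integrate against $s\,dx$, sum over $i$, and use \eqref{eq:Area} and
Lemma~\ref{lem:Normal}:
$$
\int_{\Phi^{-1}B}\frac{s\,dx\,dy}{M^2}\leq
\frac1{\min M}\int_{\Phi^{-1}B}\frac{s\,dx\,dy}{M}\prec
\frac{\area B'}{\min M}\prec D(q).\qedhere
$$
\end{proof}

\subsection{Comparing extremal lengths}

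\begin{proposition}\label{prop:Compare}
We have $d_\T(Y,G)\leq\frac12\log D(q)+C\log\Lambda$.
\end{proposition}

\begin{proof}
Let $\beta$ be an essential simple closed curve and let $\varphi$ be its
unit area Jenkins--Strebel differential on $Y$. Then
$\Ext_Y(\beta)=\ell_\varphi(\beta)^2$, where $\ell_\varphi(\beta)$ is the
least $\varphi$--length in the homotopy class. Let $\nu$ be the probability
measure $|\varphi|$ on $Y$.

Suppose $u,u'\in\tY$ and $d_Y(u,u')\leq\ep/4$. The ball $B_Y(u,\ep/2)$
embeds in $Y$. By Cauchy--Schwarz and \eqref{eq:Area}, some circle about
$u$ with radius between $\ep/4$ and $\ep/2$ has $\varphi$--length
$\prec\nu(B_Y(u,\ep/2))^{1/2}$. The $\varphi$--geodesic from $u$ to $u'$
can be extended in both directions until it meets this circle, and
$\varphi$--geodesics in $\tY$ are minimizing. So the same bound holds for
the distance $d_\varphi(u,u')$.

Define a Borel function on $G$ by
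$$
f(p)=\nu\big(B_Y(\Phi p,R+1)\big)^{1/2}.
$$
Cutting a geodesic of $\tY$ into $\prec1$ pieces of length at most $\ep/4$,
we find that
\begin{equation}\label{eq:Step}
d_\varphi(\Phi p,\Phi p')\prec f(p)\qquad\text{whenever}\qquad
d_Y(\Phi p,\Phi p')\leq R .
\end{equation}

We use $f\sigma_s$ as a test metric for $\Ext_G(\beta)$. By Fubini's
theorem and Lemma~\ref{lem:Map}(2), its area is
$$
\int_Y\area_{\sigma_s}\big(\Phi^{-1}B_Y(u,R+1)\big)\,d\nu(u)\prec D(q).
$$
A rectifiable loop $\beta'$ homotopic to $\beta$ has $\sigma_s$--length at
least $\delta$. Cut it into arcs $I_1,\dots,I_k$ with $\sigma_s$--lengths
between $\delta$ and $2\delta$, and choose $p_j\in I_j$ with
$\delta f(p_j)\leq\int_{I_j}f\sigma_s$. Lift these points along $\beta'$,
and let $p_{k+1}$ be the image of $p_1$ under the corresponding deck
transformation. Equivariance, Lemma~\ref{lem:Map}(1) and \eqref{eq:Step}
give
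$$
\ell_\varphi(\beta)\leq\sum_{j=1}^kd_\varphi(\Phi p_j,\Phi p_{j+1})
\prec\sum_{j=1}^kf(p_j)\prec\int_{\beta'}f\sigma_s .
$$
Hence $\Ext_Y(\beta)\prec D(q)\Ext_G(\beta)$, and \eqref{eq:Kerckhoff}
finishes the proof.
\end{proof}

\subsection{Deep annuli}
We return to a hyperbolic surface $X$ with metric $\rho$. The standard
collar of a simple closed geodesic of length $\ell$ has a conformal
coordinate $\zeta\in\mathbb C/\mathbb Z$ in which it is given by
\begin{equation}\label{eq:Collar}
|\im\zeta|<H,\qquad \frac\pi\ell-1\leq2H<\frac\pi\ell,\qquad
\rho=\frac{\ell\,|d\zeta|}{\cos(\ell\im\zeta)} .
\end{equation}
Let $H_0\geq3$ be a universal constant, to be fixed in
Lemma~\ref{lem:Cylinder}. A point of a collar is \emph{deep} if
$|\im\zeta|\leq H-H_0$. A \emph{deep annulus} is a set
$\{|\im\zeta-\im\zeta_0|\leq1\}$ where $\zeta_0$ is deep. If a collar has
deep points then $\ell<1$. On a deep annulus, the density $\rho/|d\zeta|$
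is bounded above, varies by a bounded factor, and is comparable to the
injectivity radius. Away from the deep points and the standard cusp
neighborhoods, the injectivity radius is at least a universal constant.

The next statement contains everything that we will use from
\S\S\ref{sec:Size}--\ref{sec:Map}. We prove it here for closed surfaces,
taking $Z=X$. For punctured surfaces, $D(q)$ is defined and the statement
is proved in \S\ref{sec:Punctures}.

\begin{proposition}\label{prop:Summary}
Let $X\in\T(S)$ be $\ep$--thick.
\begin{enumerate}
\item If $\ell_X(\lambda)=1$, then $\|q_\lambda\|\prec1$, and for all
$t\geq0$
$$
d_\T\big(\gr(e^{2t}\lambda,X),\G(t,\lambda,X)\big)\leq
\tfrac12\log D(q_\lambda)+C\log\Lambda .
$$
\item If $\|q\|=1$, then $|q|^{1/2}/\rho\prec1$ and $\sys(q)\succ1/D(q)$.
\item If $\|q\|=1$, then either $\log D(q)\leq CN^2$, or there is a deep
annulus on which $|q/d\zeta^2|^{1/2}\leq e^{CE}/D(q)$.
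\end{enumerate}
\end{proposition}

\begin{proof}
For multicurves, (1) is Lemma~\ref{lem:Normal} and
Proposition~\ref{prop:Compare}. The general case follows by continuity with
$t$ fixed. Part (2) follows from Lemma~\ref{lem:Local}(3), since essential
loops have $q$--length at least $\delta\min M$.

For (3), let $M$ be minimal at $p_0$. Let $p_1$ be a deep point nearest to
$p_0$ or, if there are no deep points, a point where $M$ is maximal. If
$p_1\neq p_0$, the injectivity radius is at least $c$ along a shortest path
between them. Since the area is at most $CN$, this path has length at most
$CN$. Applying Lemma~\ref{lem:Local}(1) at most $CN$ times gives
$M(p_1)\leq e^{CN^2}M(p_0)$.

If there are no deep points we are done. Otherwise, a bounded number of
further applications shows that on the deep annulus centered at $p_1$ we
have $e^v\leq e^{CN^2}\min M\prec e^{CN^2}/D(q)$.
\end{proof}

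\section{Level sets and isoperimetry}\label{sec:Level}

In \S\S\ref{sec:Level}--\ref{sec:Conclusion}, $X$ is an $\ep$--thick
hyperbolic surface, and the arguments apply equally with or without cusps.

\begin{lemma}\label{lem:Iso}
Let $\Omega\subset X$ be a compact subsurface with smooth boundary, not
necessarily connected, of area $A$ and perimeter $P$. Let $b$ be the number
of its boundary curves that are essential and non-peripheral. Then there is
an integer $k$ such that
$$
P^2\geq(A-2\pi k)^2+(2\ep b)^2,
$$
and $k\equiv b\pmod2$ if $X$ is closed. If $b=0$ and $\Omega$ misses some
essential non-peripheral loop, then $P\geq A$.
\end{lemma}

\begin{proof}
For a boundary curve $\gamma$, let $P_\gamma$ be its length and $t_\gamma$
its total geodesic curvature. Let $\ell_\gamma$ be the length of the closed
geodesic homotopic to $\gamma$, or $0$ if there is none. If $\gamma$ bounds
a disk, then $t_\gamma=\pm2\pi+a_\gamma$, where $|a_\gamma|$ is the area of
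the disk. This area is at most $P_\gamma$.

Otherwise, lift $\gamma$ to its annular cover. The metric there is
$d\varrho^2+F(\varrho)^2d\theta^2$ with $\theta\in\mathbb R/\mathbb Z$,
where $F=\ell_\gamma\cosh\varrho$ or $F=e^\varrho$. In both cases
$F^2=(F')^2+\ell_\gamma^2$. Gauss--Bonnet, applied between $\gamma$ and a
distant circle $\varrho=\text{const}$, gives
$t_\gamma=\pm\int_\gamma F'd\theta$. In this case put $a_\gamma=t_\gamma$.
Minkowski's inequality yields
$$
P_\gamma\geq\int_\gamma F\,|d\theta|\geq
\big(a_\gamma^2+\ell_\gamma^2\big)^{1/2}.
$$

Adding over all boundary curves, we get
$P^2\geq(\sum a_\gamma)^2+(\sum\ell_\gamma)^2$. Gauss--Bonnet for $\Omega$
reads $A=\sum t_\gamma-2\pi\chi(\Omega)$. So $\sum a_\gamma=A-2\pi k$,
where $k$ has the parity of $\chi(\Omega)$ plus the number of contractible
boundary curves. Since $\chi(\Omega)$ has the parity of the total number of
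boundary curves, the first assertion follows.

If $b=0$, each boundary curve bounds a disk or a once-punctured disk, whose
area is at most its perimeter. The complement of these disks is connected
and contains any essential non-peripheral loop that misses $\Omega$. If
there is such a loop, then $\Omega$ lies in the union of the disks, and so
$A\leq P$.
\end{proof}

\begin{proposition}\label{prop:Drop}
For every $q\neq0$ we have $\log D(q)\leq\pi^2N^2/(2\ep)+CE$. If $X$ is
closed, then
$$
\log D(q)\leq\frac{3\pi^2}{2}\,\frac{(g-1)^2}{\ep}+CE .
$$
\end{proposition}

\begin{proof}
Normalize so that $\|q\|=\int e^{2v}\rho^2=1$. By
Proposition~\ref{prop:Summary}(3), we may assume that on some deep annulus
$$
v\leq\tau_0:=CE-\log D(q).
$$
Let $A(\tau)$ and $P(\tau)$ be the area and perimeter of $\{v\geq\tau\}$.
This set is compact, because $q$ has at most simple poles and so
$v\to-\infty$ in the cusps.

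Define $\tau_1$ by $e^{2\tau_1}=1/(4\pi N)$. The set $\{v\geq\tau_1\}$
carries at least half of $\|q\|$, so $A(\tau_1)\succ1$ by
Proposition~\ref{prop:Summary}(2). It is enough to bound $\tau_1-\tau_0$,
and we may assume that this number is positive.

By the co-area formula, Cauchy--Schwarz and the equality in
\eqref{eq:Flux}, for almost every $\tau\in(\tau_0,\tau_1)$,
\begin{equation}\label{eq:ODE}
-A'(\tau)\geq\int_{\{v=\tau\}}\frac1{|\nabla v|}\geq
\frac{P(\tau)^2}{A(\tau)} .
\end{equation}
For these $\tau$ the set $\{v\geq\tau\}$ misses the deep annulus, and we
apply Lemma~\ref{lem:Iso} to it. If $A\leq\pi$, the lemma gives $P\geq A$.
Suppose instead that $|A-2\pi j|\leq\pi$, where $1\leq j\leq N$. If $b=0$
or $k\neq j$, then $P\geq\pi$. Otherwise $b\geq b_j$, where $b_j=2$ if $X$
is closed and $j$ is even, and $b_j=1$ in all other cases. Thus
$$
\frac1{P^2}\leq\frac1{\pi^2}+\frac1{(A-2\pi j)^2+(2\ep b_j)^2}.
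$$
By symmetry about $A=2\pi j$,
$$
\int_{2\pi j-\pi}^{2\pi j+\pi}\frac{A\,dA}{(A-2\pi j)^2+(2\ep b_j)^2}
\leq\frac{\pi^2j}{\ep b_j}.
$$
For $j=N$ only the lower half of the interval occurs, and it contributes at
most half as much. Since $A(\tau)$ is monotone, integrating \eqref{eq:ODE}
now gives
$$
\tau_1-\tau_0\leq\log^+\frac{\pi}{A(\tau_1)}+2N^2+
\frac{\pi^2}{\ep}\bigg(\sum_{j=1}^{N-1}\frac j{b_j}+\frac N{2b_N}\bigg).
$$
The first two terms are $O(E)$. The expression in parentheses is at most
$N^2/2$. If $X$ is closed, then $N=2g-2$ and it equals
$$
(g-1)^2+\frac{(g-1)(g-2)}2+\frac{g-1}2=\frac32(g-1)^2.\qedhere
$$
\end{proof}

\section{Making a short curve vertical}\label{sec:Vertical}

We now show that the term $\frac12\log D$ in
Proposition~\ref{prop:Summary}(1) is needed on every surface $X$. The
mechanism is a vertical cylinder of small circumference.

\begin{lemma}\label{lem:Moduli}
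Let $\lambda$ be a weighted multicurve with a component $\gamma$ of
hyperbolic length $\ell\leq1$. Let $m$ be the circumference of the
corresponding cylinder of $q_\lambda$. Then
$$
\liminf_{t\to\infty}
d_\T\big(\gr(e^{2t}\lambda,X),\G(t,\lambda,X)\big)\geq
\frac12\log\frac\ell m .
$$
\end{lemma}

\begin{proof}
Denote the two surfaces by $Y$ and $G$. Let $s=e^{2t}$ and let $w$ be the
weight of $\gamma$. The stretched cylinder shows that
$\Ext_G(\gamma)\leq m/(sw)$.

Form $W\subset Y$ by deleting, from each grafted cylinder other than that
of $\gamma$, the points at distance more than $1$ from its boundary. The
area of $W$ is at most $sw\ell+C_\lambda$, with $C_\lambda$ independent of
$s$. A loop homotopic to $\gamma$ that stays in $W$ has length at least
$\ell$, because collapsing is $1$--Lipschitz. A loop that enters a deleted
region must also leave the cylinder containing that region, so it has
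length at least $1\geq\ell$ inside $W$. Restricting the metric of $Y$ to
$W$ therefore gives $\Ext_Y(\gamma)\geq\ell^2/(sw\ell+C_\lambda)$. Now
apply \eqref{eq:Kerckhoff}.
\end{proof}

\begin{lemma}\label{lem:Cylinder}
Suppose that $\|q\|=1$ and that $|q/d\zeta^2|\leq\eta^2$ on a deep annulus
$U$ in the collar of $\gamma$, where $\eta\leq c\ep$. Then there is an
integrable holomorphic quadratic differential $q'$ on $X$ with
$\|q'\|\geq1/2$ that has a nonsingular closed vertical leaf homotopic to
$\gamma$, of length at most $20\eta$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the Jenkins--Strebel differential of $\gamma$, scaled to
have circumference $1$. Its norm is the modulus of its cylinder. The
cylinder embeds in the annular cover, so $\|\varphi\|\leq\pi/\ell\leq2H+1$
in the notation of \eqref{eq:Collar}.

Write $\varphi=F\,d\zeta^2$ on the collar. Each circle
$\im\zeta=\text{const}$ has $\varphi$--length at least $1$, so the integral
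of $|F|$ over it is at least $1$. It follows that the integral of $|F|$
over any subannulus of height $2$ is at most $3$. By the mean value
property, $|F|\leq C$ for $|\im\zeta|\leq H-1$. If $F_0$ is the constant
Fourier coefficient of $F$, estimating the other coefficients gives
$|F-F_0|\leq Ce^{-2\pi H_0}$ on $U$. We fix $H_0$ so that this bound is at
most $1/200$. Then $|F_0|\geq1/2$, and $|F/F_0-1|\leq1/100$ on $U$.

Set $q_1=q+100\eta^2\varphi/F_0$. Since $\|\varphi\|\leq\pi/(2\ep)$ and
$\eta\leq c\ep$, we have $\|q_1\|\geq1/2$. On $U$,
$$
\Big|\frac{q_1}{100\eta^2d\zeta^2}-1\Big|\leq\frac1{50}.
$$
So on $U$ we can write $q_1=\Pi^2\omega^2$, where $\Pi$ is a constant with
$0<|\Pi|\leq20\eta$, and $\omega$ is a holomorphic $1$--form of period $1$
with $|\omega/d\zeta-1|\leq1/20$.

The function $\im\int\omega$ is single valued on $U$ and increases strictly
with $\im\zeta$. If we normalize it to vanish at a point of the central
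circle, it has opposite signs on the two boundary circles. Its zero set is
therefore a closed curve homotopic to $\gamma$, along which $\omega$ is
real. This curve is a vertical leaf of length $|\Pi|$ for
$q'=-(|\Pi|/\Pi)^2q_1$.
\end{proof}

\begin{proposition}\label{prop:Lower}
For every $q\neq0$ there is a weighted multicurve $\lambda$ with
$\ell_X(\lambda)=1$ such that
$$
\liminf_{t\to\infty}
d_\T\big(\gr(e^{2t}\lambda,X),\G(t,\lambda,X)\big)\geq
\tfrac12\log D(q)-CE .
$$
\end{proposition}

\begin{proof}
We may assume that $\|q\|=1$ and that $\log D(q)$ exceeds a large multiple
of $E$. By Proposition~\ref{prop:Summary}(3), Lemma~\ref{lem:Cylinder}
applies with $\eta=e^{CE}/D(q)$. Scale the resulting $q'$ so that its
vertical lamination $\mu$ has unit length. Since $\|q'\|\geq1/2$ and
$\|q_\mu\|\prec1$, the scale factor is $\prec1$. Thus $\gamma$ is a leaf of
$\mu$ with positive weight, and it is homotopic to a loop of
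$q_\mu$--length $\prec\eta$.

Approximate the rest of $\mu$ by multicurves disjoint from $\gamma$. This
gives unit length multicurves $\lambda$ that contain $\gamma$ and converge
to $\mu$. For $\lambda$ close to $\mu$ the same loop has
$q_\lambda$--length $\prec\eta$, so the cylinder of $\gamma$ has
circumference $\prec\eta$. As $2\ep\leq\ell_X(\gamma)\leq1$,
Lemma~\ref{lem:Moduli} gives the result.
\end{proof}

\section{Conclusion of proof}\label{sec:Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:Formula}]
We claim that for $\|q\|=1$,
\begin{equation}\label{eq:Sys}
\log\frac1{\sys(q)}=\log D(q)+O(E).
\end{equation}
Proposition~\ref{prop:Summary}(2) gives $\sys(q)\succ1/D(q)$. It remains to
show that $\sys(q)\leq e^{CE}/D(q)$. If
Proposition~\ref{prop:Summary}(3) provides a deep annulus, its central
circle shows this. Otherwise $\log D(q)\leq CN^2$. By Bers' bound $X$ has a
simple closed geodesic of length at most $CN$, and
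Proposition~\ref{prop:Summary}(2) then gives $\sys(q)\prec1$. This proves
the claim.

The upper bound in the theorem now follows from
Proposition~\ref{prop:Summary}(1). The lower bound follows from
Proposition~\ref{prop:Lower}, applied to a differential that maximizes $D$.
\end{proof}

Equation \eqref{eq:Sys} and Proposition~\ref{prop:Drop} give the upper
bounds in Theorem~\ref{thm:Systole}. The lower bounds are proved in
\S\ref{sec:Example}. Theorem~\ref{thm:Main} is the combination of
Theorems~\ref{thm:Formula} and~\ref{thm:Systole}.

\section{The case of punctures}\label{sec:Punctures}

Suppose $n\geq1$. We have to define $D(q)$ and prove
Proposition~\ref{prop:Summary}. We do this by passing to a closed branched
cover.

\subsection{The cover and its metric}
If $n\geq2$, assign to the punctures nonzero residues modulo $5$ with sum
zero, and take an associated cyclic cover of $X$. If $n=1$ then $g\geq1$,
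and we first pass to a double cover with two punctures. Filling in the
punctures gives a closed Riemann surface $Z$. The covering has degree at
most $10$, and local degree $5$ at each added point. In particular
$|\chi(Z)|\leq10N$.

The standard cusp neighborhoods of $X$, bounded by horocycles of length
$2$, are disjoint from each other and from the collars of all simple closed
geodesics. Each component of their preimage has a conformal coordinate
$\xi$ in which the lifted metric is
$$
e^{f(\tau)}|d\xi|,\qquad f(\tau)=-\tau-\log(-\tau),\qquad
\tau=\log|\xi|<-\pi/5 .
$$
Both $f'$ and $f''$ are positive on $(-1,0)$. So we can change $f$ on
$\tau<-4/5$, once and for all, to a smooth function with $f',f''>0$ that
has the form $c_1+c_2e^{2\tau}$ near $-\infty$. The curvature of the new
metric is $-e^{-2f-2\tau}f''$. We obtain a smooth conformal metric $\rho_Z$
on $Z$ with curvature in $[-a,-1/a]$ for a universal $a$, and
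$\rho_Z\leq C\rho$.

An essential loop in $Z$ that meets one of the modified disks must cross an
annulus $-4/5<\tau<-\pi/5$, so it has length at least $c$. A geodesic loop
that avoids the modified disks projects to a geodesic loop of $X$. Hence
$\inj_Z\geq c$ on the modified disks, and $\inj_Z\geq\min\{c,\inj_X\}$
elsewhere. The results of \S\S\ref{sec:Size}--\ref{sec:Map} on $(Z,\rho_Z)$
therefore apply, with $c\ep$ in place of $\ep$, and any bound $\prec$ for
$Z$ is also a bound $\prec$ for $X$.

\subsection{Proof of Proposition~\ref{prop:Summary}}
An integrable differential $q$ on $X$ lifts to a holomorphic differential
on $Z$, whose norm is between $\|q\|$ and $10\|q\|$. Define $D(q)$ using
this lift. \Teich maps lift to \Teich maps with the same dilatation, so
lifting preserves \Teich distance.

A unit length geodesic multicurve on $X$ lifts to a geodesic multicurve on
$Z$ that avoids the modified disks and has length between $1$ and $10$.
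Both grafting and stretching commute with lifting. Thus
Lemma~\ref{lem:Normal} and Proposition~\ref{prop:Compare} give (1) for
multicurves, and the general case follows by continuity.

The first bound in (2) follows from Lemma~\ref{lem:Local}(3) and
$\rho_Z\leq C\rho$. For the second, take a loop homotopic to a simple
closed geodesic of $X$. An iterate of order at most $10$ lifts to a loop
homotopic to a closed $\rho_Z$--geodesic. The lift is essential in $Z$, so
its $q$--length is at least $\delta\min M$.

Finally, call a point of $Z$ deep if it lies over a deep point of $X$. Away
from these points $\inj_Z\geq c$, and over a deep annulus
$\inj_Z\geq c\,\rho/|d\zeta|$. These are the only properties of the
injectivity radius used in the proof of (3), so that proof applies on $Z$.
\qed

\section{Example showing that the bounds are sharp}\label{sec:Example}

We prove the lower bounds in Theorem~\ref{thm:Systole}. We may assume that
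$\ep$ is smaller than a universal constant. Otherwise the main terms are
$O(E)$, and the bounds follow from \eqref{eq:Sys} because $D\geq1$.

\subsection{A chain of collars}
We build $X$ from a hyperbolic orbifold $O$, which is a sphere with marked
points $p_0,\dots,p_{k+1}$. If $g=0$, let $k=n-2$, make all marked points
cusps, and take $X=O$. If $g\geq1$, let $k=2g+\lfloor n/2\rfloor$ and let
$X$ be the double cover branched at $2g+2$ of the marked points. The branch
points are cone points of angle $\pi$, except that one of them is a cusp
when $n$ is odd. The remaining marked points are cusps. In all cases $X$ is
homeomorphic to $S$. Since $3g-3+n\geq2$, we have $k\geq3$, and
$N/2\leq k\leq N+2$.

Choose disjoint curves $\gamma_1,\dots,\gamma_{k-1}$ in $O$ such that
$\gamma_j$ separates $p_0,\dots,p_j$ from the other marked points. If a
curve surrounds just two cone points, its geodesic representative is a
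segment joining them, traversed twice. The $\gamma_j$ form a pants
decomposition of $O$, so their lengths can be prescribed freely. We choose
them so that each closed geodesic of $X$ lying over a $\gamma_j$ has
primitive length $2\ep$.

Then $X$ is $\ep$--thick. Indeed, by the collar lemma a shorter primitive
closed geodesic would be simple, and would cross neither these lifts nor
its own image under the covering involution. Its projection would then be
one of the $\gamma_j$, which is a contradiction.

Each lifted curve has a collar of modulus $2H\geq\pi/(2\ep)-1$. It yields
an annulus in $O$ of modulus $2H\theta_j$ that separates $p_0,\dots,p_j$
from the other marked points. There are three cases:
\begin{itemize}
\item $\theta_j=1$ if the collar projects injectively;
\item $\theta_j=2$ if the involution rotates the collar by a half turn;
\item $\theta_j=1/2$ if the involution exchanges its two sides, that is, if
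$\gamma_j$ is a doubled segment.
\end{itemize}

Identify $O$ conformally with the Riemann sphere so that $p_0=0$ and
$p_{k+1}=\infty$. By Teichm\"uller's extremal theorem \cite[Ch.~III]{Ahl},
an annulus separating $\{0,z\}$ from $\{z',\infty\}$ has modulus at most
$\frac1{2\pi}\log\big(16(1+|z'/z|)\big)$. For small $\ep$ it follows that
\begin{equation}\label{eq:Ratio}
\log|p_{j+1}/p_j|\geq\theta_j\pi^2/\ep-C\geq\log4
\qquad(1\leq j\leq k-1).
\end{equation}

\subsection{The differential}
The differential
$$
\frac{z^{k-3}\,dz^2}{(z-p_1)\cdots(z-p_k)}
$$
has simple poles at $p_1,\dots,p_k,\infty$ and no other poles. Its pullback
$q$ is therefore holomorphic and integrable on $X$. Integrating over
$|p_k|<|z|<2|p_k|$ gives
$$
\|q\|\geq C^{-k}|p_k|^{-1}.
$$
The circle $|z|=2|p_1|$ has two marked points on one side and at least
three on the other. So each component of its preimage is an essential
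non-peripheral simple closed curve. On this circle $|z-p_1|\geq|p_1|$, and
$|z-p_j|\geq|p_j|/2$ for $j\geq2$. Hence
$$
\sys(q)\leq C^k\,|p_1|^{(k-2)/2}\,|p_2\cdots p_k|^{-1/2}.
$$
Combining these two estimates with \eqref{eq:Ratio}, we obtain
$$
\log\frac1{\fs(X)}\geq\frac12\sum_{i=2}^{k-1}\log\Big|\frac{p_i}{p_1}\Big|-Ck
\geq\frac{\pi^2}{2\ep}\sum_{j=1}^{k-2}(k-1-j)\,\theta_j-CN^2 .
$$
The last sum is at least $(k-1)(k-2)/4\geq cN^2$. This proves the general
lower bound.

If $S$ is closed, then $k=2g$ and $\gamma_j$ surrounds $j+1$ branch points.
So $\theta_1=1/2$, while for $2\leq j\leq2g-2$ we have $\theta_j=2$ if $j$
is even and $\theta_j=1$ if $j$ is odd. The sum is then
$$
(g-1)+2(g-1)^2+(g-1)(g-2)=3(g-1)^2 .
$$
This matches Proposition~\ref{prop:Drop} and completes the proofs of
Theorems~\ref{thm:Systole} and~\ref{thm:Main}. \qed

\end{document}
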